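\documentcl{}
```

```latex
\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{notation}[prop]{Notation}
\newtheorem{remark}[prop]{Remark}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gc}{\gamma}
\newcommand{\gk}{\kappa}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\gt}{\tau}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\qu}{\frac{1}{4}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
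\newcommand{\caln}{\mathcal{N}}

\begin{document}
\title[The $2A$ axiom in Majorana algebras]{Twin axes and the $2A$ axiom in Majorana algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Majorana algebras are real commutative algebras, generated by idempotents
called axes, that satisfy seven axioms modelled on the Griess algebra of the
Monster. Much of the theory uses an eighth axiom as well. It says that when
two axes generate the $3$-dimensional algebra of type $2A$, the third
idempotent of that algebra is again an axis.

We prove that the eighth axiom is independent of the other seven. The
counterexamples form a one-parameter family of simple algebras of dimension
at most $17$, built from pairs of axes with the same Miyamoto involution. We
also determine how far the axiom can fail: the numbers that occur as
eigenvalues of a third idempotent are exactly $1$ and the points of the
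interval $[0,\qu]$. The same construction gives a finite dimensional simple
axial algebra of Monster type $(\qu,\frac1{32})$ that has a positive definite
Frobenius form but no identity element.
\end{abstract}

\maketitle

\section{Introduction}

Majorana algebras were defined by Ivanov \cite{Iv} through seven axioms,
(M1)--(M7), abstracted from the Griess algebra of the Monster and from the
theory of vertex operator algebras. They are the model for the later theory
of axial algebras, whose present state is surveyed in \cite{GS}.
Classification results frequently assume one more axiom, known as (M8) or as
the $2A$ axiom; see for instance \cite{IS,Se,W1}. It is true in the Griess
algebra. It is also true in the weight two space of every real vertex
operator algebra $V$ with $V_0=\rr 1$, $V_1=0$ and a positive definite
invariant form (\cite{Mi}, see \cite[Theorem 4.8]{Ya}). Whether it follows
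from (M1)--(M7) has, as far as we know, remained open. Our aim is to show that
it does not, and to find out how much of it does follow.

All algebras in this paper are commutative algebras over $\rr$. They need not
be associative or unital.

\subsection{The definition of a Majorana algebra}\label{sub def}\hfill
\medskip

A \emph{Euclidean algebra} is an algebra $A$ with a positive definite
symmetric bilinear form $(\ ,\ )$ such that
\begin{itemize}
\item[(M1)] $(xy,z)=(x,yz)$, for all $x,y,z\in A$.
\end{itemize}
The \emph{Norton inequality} is the condition
\begin{itemize}
\item[(M2)] $(x^2,y^2)\ge (xy,xy)$, for all $x,y\in A$.
\end{itemize}
For $a\in A$ we write $A_\gl(a)$ for the $\gl$-eigenspace of
$\ad_a\colon x\mapsto ax$. An element $a$ of a Euclidean algebra $A$ is an
\emph{axis} if
\begin{itemize}
\item[(M3)] $a^2=a$ and $(a,a)=1$;
\item[(M4)] $A=A_1(a)\oplus A_0(a)\oplus A_{1/4}(a)\oplus A_{1/32}(a)$;
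\item[(M5)] $A_1(a)=\rr a$;
\item[(M6)] the linear map $\gt(a)$ that negates $A_{1/32}(a)$ and fixes
$A_+(a):=A_1(a)\oplus A_0(a)\oplus A_{1/4}(a)$ pointwise is an automorphism
of $A$;
\item[(M7)] the linear map $\gs(a)$ of $A_+(a)$ that negates $A_{1/4}(a)$ and
fixes $A_1(a)\oplus A_0(a)$ pointwise is an automorphism of $A_+(a)$.
\end{itemize}
The map $\gt(a)$ is the \emph{Miyamoto involution} of $a$. A Euclidean algebra
generated by axes will be called a \emph{Euclidean algebra of Monster type}.
It is an axial algebra of Monster type $(\qu,\frac1{32})$ with a positive
definite Frobenius form. If it also satisfies (M2), it is a \emph{Majorana
algebra}.

Two axes $a,b$ form a \emph{$2A$ pair} if they generate a subalgebra with a
basis of idempotents $a,b,c$ such that
\begin{equation}\label{eq 2A}
xy=\tfrac18(x+y-z),\qquad\text{whenever }\{x,y,z\}=\{a,b,c\}.
\end{equation}
We call $c=a+b-8ab$ the \emph{third idempotent} of the pair. The axiom in
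question reads:
\begin{itemize}
\item[(M8)] the third idempotent $c$ of a $2A$ pair $a,b$ is an axis of $A$,
and $\gt(c)=\gt(a)\gt(b)$.
\end{itemize}
Its wording varies from one author to another. What we refute is the part
common to the various versions, namely that $c$ is an axis.

\subsection{Main results}\hfill
\medskip

Our interest in twin axes comes from the paper \cite{HSS} of Hall, Segev and Shpectorov.
They study two distinct axes with the same Miyamoto involution in a connected
primitive axial algebra of Jordan type. They show that the sum of the two axes
is the identity element, and that the algebra is a Jordan algebra of Clifford
type, in which the axes come in pairs $\half(1\pm v)$. The Majorana axes in our
examples come in pairs of a similar form. The sums are now only
local identity elements, but they still generate an algebra of Jordan type
$\half$.

\subsubsection{Results concerning the axiom \textup{(M8)}}\hfill
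\medskip

\begin{thmA}
For each real number $\gk$ with $0\le\gk\le\qu$ there is a simple Majorana
algebra $M(\gk)$, generated by four axes, such that
\begin{enumerate}
\item $\dim M(\gk)=17$ if $\gk\ne0$, and $\dim M(0)=16$;
\item two of the generators form a $2A$ pair whose third idempotent $c$ has
$\frac18+\frac\gk2$ and $\frac18-\frac\gk2$ among its eigenvalues;
\item if $\gk<\qu$, then $c$ is not an axis.
\end{enumerate}
In particular, \textup{(M8)} is not a consequence of
\textup{(M1)--(M7)}.
\end{thmA}

Theorem A is proved in \S\ref{sect family}. The next theorem, proved in
\S\ref{sect third}, shows that the range of eigenvalues in it is best
possible. It also identifies (M8) as the case of equality in an inequality
that always holds.

\begin{thmB}
Let $A$ be a Majorana algebra, let $a,b$ be a $2A$ pair in $A$ with third
idempotent $c$, and set $W=A_{1/32}(a)\cap A_{1/32}(b)$. Then
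\begin{enumerate}
\item $A=W\oplus W^\perp$, both summands are $\ad_c$-invariant, and $\ad_c$ is
diagonalizable on $W^\perp$ with eigenvalues in $\{1,0,\qu,\frac1{32}\}$;
\item $0\le(cw,w)\le\qu(w,w)$, for all $w\in W$;
\item the pair $a,b$ satisfies \textup{(M8)} if and only if $c(cw)=\qu cw$,
for all $w\in W$.
\end{enumerate}
\end{thmB}

Theorems A and B together say that a real number is an eigenvalue of a third
idempotent in some Majorana algebra if and only if it lies in
$[0,\qu]\cup\{1\}$.

In $M(\gk)$ distinct axes share a Miyamoto involution. If (M2) is not
required, this can be avoided (see \S\ref{sect injective}).

\begin{thmC}
There is a finite dimensional Euclidean algebra of Monster type, generated by
a closed set $X$ of six axes, such that $a\mapsto\gt(a)$ is injective on $X$
and $X$ contains a $2A$ pair whose third idempotent is not an axis.
\end{thmC}

\subsubsection{Results concerning twins and identity elements}\hfill
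\medskip

A \emph{twin pair} is a pair of axes $a^+,a^-$ with $a^+a^-=0$ and
$\gt(a^+)=\gt(a^-)$. (The word ``twin'' is taken from \cite{GMMS}, where
$a^+a^-=0$ is not required.) The following counterpart of
\cite[Theorem B]{HSS} applies to our examples. The algebras named in
it are described in Notation \ref{not small}.

\begin{thmD}
Let $A$ be a Euclidean algebra generated by twin pairs $a_r^+,a_r^-$, $r\in S$.
Assume that for any two distinct pairs one of the following holds:
\begin{itemize}
\item[(i)] they annihilate each other;
\item[(ii)] they are the two pairs of opposite axes of an algebra of type $4A$;
\item[(iii)] they are two pairs of commuting transpositions in the Matsuo
algebra $M_{1/4}(S_4)$.
\end{itemize}
Set $p_r=a_r^++a_r^-$ and $v_r=a_r^+-a_r^-$. Then
\begin{enumerate}
\item the subalgebra $J$ generated by the $p_r$ is a primitive axial algebra of
Jordan type $\half$;
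\item $xv_r=\half(x,p_r)v_r$, for all $x\in J$ and $r\in S$;
\item if \textup{(iii)} does not occur, then $A=J+\sum_{r\in S}\rr v_r$.
\end{enumerate}
\end{thmD}

In \cite[\S3.2]{GS}, Gorshkov and Shpectorov ask for which classes of axial
algebras all simple algebras are unital, and Desmet asks to what extent a
Frobenius form on a non-unital axial algebra comes from a trace. For other
parameters there are small simple algebras with no identity, such as the
algebra $3C(-1)^\times$ in \cite{HSS}. We settle both questions in the
negative for the fusion law of the Griess algebra, even in finite dimension
and with a positive definite form.

\begin{thmE}
There is a simple Euclidean algebra of Monster type, of dimension $17$, that
has no identity element and no linear functional $f$ with $f(xy)=(x,y)$ for
all $x,y$.
\end{thmE}

The closest earlier construction known to us is Whybrow's one-parameter family
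\cite{W2}. It is generated by three twin pairs, any two of which satisfy (ii),
so its generators contain no $2A$ pair. McInroy and Shpectorov \cite{MS}
compute many individual algebras without assuming (M8). Our multiplication
rules are modelled on the weight two space of the lattice vertex operator
algebra $V_L^+$ (see \cite{FLM,DLMN}). The new observation is that one
structure constant of that model is not controlled by the generating axes.

\subsection{Some open problems}\hfill
\medskip

The following are not decided by our results.

\begin{prob}
Does (M8) hold in a Majorana algebra generated by a closed set of axes on
which $a\mapsto\gt(a)$ is injective? We do not claim that the algebra of
Theorem C satisfies (M2).
\end{prob}

\begin{prob}
Does every finite dimensional Majorana algebra have an identity element? The
algebra of Theorem E does not satisfy (M2).
\end{prob}

\begin{prob}
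If the third idempotent $c$ of a $2A$ pair $a,b$ is an axis, must
$\gt(c)=\gt(a)\gt(b)$?
\end{prob}

\tableofcontents

\section{Notation and some definitions}

Here we fix the notation common to all later sections. Automorphisms are
written as exponents.

\begin{Def}
Let $A$ be a Euclidean algebra.
\begin{enumerate}
\item A set $X$ of axes is \emph{closed} if $a^{\gt(b)}\in X$, for all
$a,b\in X$.
\item The \emph{trilinear form} of $A$ is the symmetric form
$(x,y,z)\mapsto(xy,z)$. A linear isometry of $A$ onto itself is an
automorphism if and only if it preserves the trilinear form.
\item An idempotent $p$ of an algebra $K$ is a \emph{$\half$-axis} of $K$ if
$K=\rr p\oplus K_0(p)\oplus K_{1/2}(p)$ and
\[
K_0(p)^2\subseteq K_0(p),\quad K_0(p)K_{1/2}(p)\subseteq K_{1/2}(p),\quad
K_{1/2}(p)^2\subseteq\rr p\oplus K_0(p).
\]
An algebra generated by $\half$-axes is a \emph{primitive axial algebra of
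Jordan type $\half$} \cite{HRS}.
\end{enumerate}
\end{Def}

\begin{notation}[Two small algebras]\label{not small}
\leavevmode
\begin{enumerate}
\item The algebra of type $4A$ (see \cite{IPSS}) has a basis consisting of
four axes $a_i$, with $i$ taken modulo $4$, and one more vector $y$. We have
$a_i^{\gt(a_j)}=a_{2j-i}$ and
\[
a_ia_{i+2}=0,\qquad
a_ia_{i+1}=\tfrac1{64}(3a_i+3a_{i+1}+a_{i+2}+a_{i+3}-3y).
\]
The axes $a_i$ and $a_{i+2}$ are called \emph{opposite}.
\item The Matsuo algebra $M_{1/4}(S_4)$ has the six transpositions of $S_4$ as
a basis of axes. Distinct commuting transpositions have product $0$, and the
three transpositions in a subgroup $S_3$ satisfy \eqref{eq 2A}.
\end{enumerate}
\end{notation}

\section{Preliminaries}

The lemmas of this section are standard. We include the short proofs.

\begin{lemma}\label{lem axis}
Let $a$ be an axis of a Euclidean algebra $A$. Then
\begin{enumerate}
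\item the eigenspaces of $\ad_a$ are pairwise orthogonal, and $\gt(a)$ and
$\gs(a)$ are isometries given by polynomials in $\ad_a$;
\item a subalgebra containing $a$ is $\gt(a)$-invariant, and has $a$ as an
axis;
\item $A_0(a)A_\gl(a)\subseteq A_\gl(a)$ for every $\gl$, so $\ad_x$ commutes
with $\ad_a$ for $x\in A_0(a)$;
\item $A_{1/4}(a)^2\subseteq A_1(a)\oplus A_0(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (M1), $\ad_a$ is self-adjoint. This gives (1), and (2) follows. Part (4),
and part (3) for $\gl\ne0$, come directly from (M5)--(M7). If $x,y\in A_0(a)$,
then $xy\in A_1(a)\oplus A_0(a)$ by (M6) and (M7), and $(xy,a)=(x,ya)=0$.
\end{proof}

The next lemma goes back to Meyer and Neutsch \cite{MN}.

\begin{lemma}\label{lem norton}
Let $e$ be an idempotent in a Euclidean algebra $A$ satisfying
\textup{(M2)}. Then
\begin{enumerate}
\item $(ex,x)\ge0$, for all $x\in A$;
\item $A_0(e)$ and $A_1(e)$ are subalgebras.
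\end{enumerate}
\end{lemma}
\begin{proof}
(1):\quad We have $(ex,x)=(e^2,x^2)\ge(ex,ex)$.
\medskip

\noindent
(2):\quad Let $x\in A_\gl(e)$, with $\gl\in\{0,1\}$. The quadratic form
$y\mapsto(y^2,x^2)-(xy,xy)$ is positive semidefinite, and its value at $e$ is
$(\gl-\gl^2)(x,x)=0$. So $e$ lies in its radical. That is,
$(ey,x^2)=(xe,xy)$ for all $y$, whence $ex^2=\gl x^2$. Now polarize.
\end{proof}

\begin{lemma}\label{lem simple}
Let $A$ be a finite dimensional Euclidean algebra generated by a set $X$ of
axes. Join $a,b\in X$ when $(a,b)\ne0$. If this graph is connected, then $A$
is simple.
\end{lemma}
\begin{proof}
If $U$ is an ideal, then so is $U^\perp$, and $A=U\oplus U^\perp$. By (M5),
each $a\in X$ lies in $U$ or in $U^\perp$. Adjacent axes lie in the same
summand. Hence one summand contains $X$ and equals $A$.
\end{proof}

\section{Twin pairs and algebras of Jordan type half}

In this section we prove Theorem D. We begin with a single pair.

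\begin{prop}\label{prop twin}
Let $a^+,a^-$ be a twin pair in a Euclidean algebra $A$. Set $p=a^++a^-$,
$v=a^+-a^-$ and
\[
K=\{x\in A_+(a^+)\mid xv\in\rr v\}.
\]
Then $K$ is a subalgebra, $p$ is a $\half$-axis of $K$, and
$xv=\half(x,p)v$ for all $x\in K$.
\end{prop}
\begin{proof}
By Lemma \ref{lem axis}(3), the adjoint operators of $a^+$ and $a^-$ commute.
Let $A(\gl,\mu)=A_\gl(a^+)\cap A_\mu(a^-)$. Since $\gt(a^+)=\gt(a^-)$,
\[
A_+(a^+)=\rr a^+\oplus\rr a^-\oplus\bigoplus_{\gl,\mu\in\{0,1/4\}}A(\gl,\mu).
\]
On $A(\gl,\mu)$ the element $v$ acts as $\gl-\mu$ and $p$ acts as $\gl+\mu$.
Also $(sa^++ta^-)v=sa^+-ta^-$. Therefore
\[
K=\rr p\oplus A(0,0)\oplus A(\tfrac14,\tfrac14),
\]
and $p$ acts on the three summands as $1$, $0$ and $\half$. By Lemma
\ref{lem axis}(3), multiplication by $A(0,0)$ preserves each $A(\gl,\mu)$. If
$x,y\in A(\qu,\qu)$, then $xy\in\rr a^+\oplus\rr a^-\oplus A(0,0)$ by Lemma
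\ref{lem axis}(4), and $(xy,v)=(x,yv)=0$. Hence $xy\in\rr p\oplus A(0,0)$.

Finally, if $xv=\gl v$, then $2\gl=(xv,v)=(x,v^2)=(x,p)$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $K_r$ be the subalgebra attached to the pair $a_r^+,a_r^-$ by Proposition
\ref{prop twin}. We claim that $p_s\in K_r$ for all $s\ne r$. In each of the
three cases $\gt(a_r^+)$ fixes $p_s$, so we need only compute $v_rp_s$.

In case (i), $v_rp_s=0=v_rv_s$. In case (ii), Notation \ref{not small}(1)
gives $(a_0-a_2)a_{\pm1}=\frac1{32}(a_0-a_2)$, so $v_rp_s=\frac1{16}v_r$ and
$v_rv_s=0$. In case (iii) we may take $v_r=(12)-(34)$ and $p_s=(13)+(24)$.
Then
\[
v_r\cdot(13)=\tfrac18\big(v_r-(23)+(14)\big),\qquad
v_r\cdot(24)=\tfrac18\big(v_r-(14)+(23)\big),
\]
so $v_rp_s=\qu v_r$. This proves the claim.

Hence $J\subseteq K_r$ for every $r$, and (1) and (2) follow from Proposition
\ref{prop twin}. If (iii) does not occur, then $v_rv_s=0$ for $r\neq s$, while
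$v_r^2=p_r$. So $J+\sum\rr v_r$ is a subalgebra containing the generators.
\end{proof}

\section{The algebras $A(\gk,q)$}\label{sect family}

Theorem D determines how $J$ acts on the vectors $v_r$. When case (iii) occurs,
products of these vectors give new vectors, and the theorem says nothing about
how the new vectors multiply with one another. In this section we exploit that
freedom to prove Theorems A and E.

\subsection{The construction}

\begin{notation}\label{not lattice}
\leavevmode
\begin{enumerate}
\item Let $L\subset\rr^4$ be a lattice with basis
$S=\{\ga_1,\ga_2,\gb_1,\gb_2\}$ whose inner products $r\cdot s$ are given by
the table below. It exists because the $4\times4$ Gram matrix is strictly
diagonally dominant. Set
\[
\ga_3=-\ga_1-\ga_2,\qquad\gb_3=-\gb_1-\gb_2,\qquad\gc=-\ga_3-\gb_3,
\]
and let $R=S\cup\{\ga_3,\gb_3,\gc\}$.
\[
\begin{array}{c|rrrrrrr}
&\ga_1&\ga_2&\ga_3&\gb_1&\gb_2&\gb_3&\gc\\ \hline
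\ga_1&4&-2&-2&-1&0&1&1\\
\ga_2&-2&4&-2&0&-1&1&1\\
\ga_3&-2&-2&4&1&1&-2&-2\\
\gb_1&-1&0&1&4&-2&-2&1\\
\gb_2&0&-1&1&-2&4&-2&1\\
\gb_3&1&1&-2&-2&-2&4&-2\\
\gc&1&1&-2&1&1&-2&4
\end{array}
\]
The table is unchanged when the indices $1$ and $2$ are interchanged, and when
the letters $\ga$ and $\gb$ are interchanged. These symmetries are transitive
on $S$.
\item The \emph{lines} are the three subsets
\[
\ell_1=\{\ga_1,\ga_2,\ga_3\},\qquad\ell_2=\{\gb_1,\gb_2,\gb_3\},\qquad
\ell_3=\{\ga_3,\gb_3,\gc\}.
\]
Each has sum $0$. Given $\gk\in\rr$, put
$\gk_{\ell_1}=\gk_{\ell_2}=\qu$ and $\gk_{\ell_3}=\gk$.
\item Let $J$ be the Jordan algebra of real symmetric $4\times4$ matrices,
with product $x\circ y=\half(xy+yx)$, identity $I$ and form
$\lan x,y\ran=\tr(xy)$. For $r\in R\smallsetminus\{\gc\}$ let $p_r=\qu rr^t$,
the orthogonal projection onto $\rr r$. Let $p_\gc=q$, where $q$ is one of the
two matrices
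\[
\tfrac14\gc\gc^t\qquad\text{and}\qquad\tfrac1{16}I .
\]
For either choice,
\begin{equation}\label{eq pp}
\lan p_r,p_s\ran=\tfrac1{16}(r\cdot s)^2,\qquad\text{for all }r\in S,\ s\in R.
\end{equation}
For the first choice this holds for all $r,s\in R$.
\end{enumerate}
\end{notation}

\begin{Def}\label{def A}
Let $A(\gk,q)=J\oplus\bigoplus_{r\in R}\rr v_r$, a space of dimension $17$.
Extend the product of $J$ to a commutative product by the rules
\begin{align*}
xv_r&=\lan x,p_r\ran v_r&&\text{for }x\in J,\\
v_r^2&=p_r,\\
v_rv_s&=\gk_\ell v_t&&\text{if }\ell=\{r,s,t\}\text{ is a line},\\
v_rv_s&=0&&\text{if }r\ne s\text{ lie on no common line}.
\end{align*}
Extend $\lan\ ,\ \ran$ by declaring the $v_r$ orthonormal and orthogonal to
$J$, and set $(x,y)=2\lan x,y\ran$. For $r\in R\smallsetminus\{\gc\}$ put
\[
a_r^{\pm}=\tfrac12(p_r\pm v_r).
\]
\end{Def}

\begin{lemma}\label{lem euclid}
Let $A=A(\gk,q)$. Then
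\begin{enumerate}
\item $A$ is a Euclidean algebra;
\item $A$ is graded by $L/2L$, where $J$ has degree $0$ and $v_r$ has degree
$r+2L$, and distinct homogeneous components are orthogonal;
\item the $a_r^\pm$ are idempotents with $(a_r^\pm,a_r^\pm)=1$ and
$a_r^+a_r^-=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Evaluate the trilinear map $\lan xy,z\ran$ on elements of $J$ and on the
$v_r$. It equals $\tr((x\circ y)z)$ on $x,y,z\in J$. It equals
$\lan x,p_r\ran$ on $x,v_r,v_r$, in any order. It equals $\gk_\ell$ on
$v_r,v_s,v_t$, in any order, when $\ell=\{r,s,t\}$ is a line. It vanishes
otherwise. So it is symmetric, which is (1). Part (2) holds because the
elements of $R$ are distinct and nonzero modulo $2L$ and each line has sum $0$.
Part (3) follows from $p_r\circ p_r=v_r^2=p_r$, $p_rv_r=v_r$ and
$\lan p_r,p_r\ran=1$.
\end{proof}

For $r\in S$ let $\theta_r$ be the linear map that fixes $J$ pointwise and
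multiplies $v_s$ by $(-1)^{r\cdot s}$. By Lemma \ref{lem euclid}(2) it is an
isometric automorphism.

If $p=\qu rr^t$ with $r\in R$, then $J=\rr p\oplus J_0(p)\oplus J_{1/2}(p)$.
Conjugation by the reflection $I-2p$ is an isometric automorphism of $J$. It
negates $J_{1/2}(p)$ and fixes the other two summands pointwise.

\subsection{The axes}

\begin{prop}\label{prop axes}
For every $\gk\in\rr$, both choices of $q$ and every $r\in S$, the elements
$a_r^+,a_r^-$ form a twin pair of axes in $A=A(\gk,q)$, with Miyamoto
involution $\theta_r$.
\end{prop}
\begin{proof}
By symmetry we may take $r=\ga_1$. Write $p=p_r$ and $a=a_r^+$. For $x\in J$
orthogonal to $p$ we have $ax=\half p\circ x$. By \eqref{eq pp}, for $s\ne r$,
\[
av_s=\tfrac1{32}(r\cdot s)^2v_s+\tfrac12v_rv_s .
\]
In particular $av_{\ga_2}=av_{\ga_3}=\frac18(v_{\ga_2}+v_{\ga_3})$. Reading the
first row of the table, we obtain
\begin{align*}
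A_1(a)&=\rr a,\\
A_0(a)&=\rr a_r^-\oplus J_0(p)\oplus\rr(v_{\ga_2}-v_{\ga_3})\oplus\rr v_{\gb_2},\\
A_{1/4}(a)&=J_{1/2}(p)\oplus\rr(v_{\ga_2}+v_{\ga_3}),\\
A_{1/32}(a)&=\rr v_{\gb_1}\oplus\rr v_{\gb_3}\oplus\rr v_\gc .
\end{align*}
These spaces sum to $A$. So (M3)--(M5) hold, and $\gt(a)=\theta_r$, which
gives (M6).

The subalgebra $A_+(a)$ is spanned by $J$ and
$v_{\ga_1},v_{\ga_2},v_{\ga_3},v_{\gb_2}$. The isometry $\gs(a)$ acts on $J$ as
conjugation by $I-2p$. It fixes $v_{\ga_1}$ and $v_{\gb_2}$, and it
interchanges $v_{\ga_2}$ with $-v_{\ga_3}$. The reflection $I-2p$ negates
$\ga_1$, fixes $\gb_2$ and interchanges $\ga_2$ with $-\ga_3$. Hence $\gs(a)$
fixes $p_{\ga_1}$ and $p_{\gb_2}$ and interchanges $p_{\ga_2}$ with
$p_{\ga_3}$. The only line contained in $\{\ga_1,\ga_2,\ga_3,\gb_2\}$ is
$\ell_1$. So the description in the proof of Lemma \ref{lem euclid} shows that
$\gs(a)$ preserves the trilinear form on $A_+(a)$. This is (M7).

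Finally $a_r^-=a^{\theta_{\gb_1}}$ is an axis too. Its Miyamoto involution is
$\theta_r$, because $\theta_{\gb_1}$ commutes with $\theta_r$.
\end{proof}

Note that $\gk$ plays no part in this proof. For each $r\in S$, two of the
three vectors on the line $\ell_3$ have odd inner product with $r$, so (M7)
never sees that line.

\begin{lemma}\label{lem generate}
Let $B$ be the subalgebra of $A(\gk,q)$ generated by the four axes $a_r^+$,
$r\in S$. Then
\begin{enumerate}
\item $B=A(\gk,q)$ if $\gk\ne0$, and $B=v_\gc^\perp$ if $\gk=0$;
\item $B$ is simple.
\end{enumerate}
\end{lemma}
\begin{proof}
(1):\quad By Lemma \ref{lem axis}(2), $B$ is invariant under $\theta_s$ for
$s\in S$. For each $r\in S$ there is $s\in S$ with $r\cdot s$ odd, so $B$
contains $a_r^-$, and hence $p_r$ and $v_r$. It then contains
$v_{\ga_3}=4v_{\ga_1}v_{\ga_2}$ and $v_{\gb_3}=4v_{\gb_1}v_{\gb_2}$, and their
squares $p_{\ga_3}$ and $p_{\gb_3}$. For $r,s\in R\smallsetminus\{\gc\}$,
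\begin{equation}\label{eq prps}
p_r\circ p_s=\tfrac1{32}(r\cdot s)(rs^t+sr^t).
\end{equation}
So $B$ contains $rs^t+sr^t$ when $r=s\in S$, and when $(r,s)$ is one of
$(\ga_1,\ga_2)$, $(\gb_1,\gb_2)$, $(\ga_j,\gb_j)$, $(\ga_3,\gb_j)$, for
$j=1,2$. These ten matrices span $J$. Finally
$v_{\ga_3}v_{\gb_3}=\gk v_\gc$, and $v_\gc^\perp$ is a subalgebra if $\gk=0$.
\medskip

\noindent
(2):\quad For distinct $r,s\in S$ we have
$(a_r^+,a_s^+)=\frac1{32}(r\cdot s)^2$. So the graph of Lemma
\ref{lem simple} is a $4$-cycle.
\end{proof}

\subsection{The Norton inequality}

\begin{prop}\label{prop norton}
If $q=\qu\gc\gc^t$ and $|\gk|\le\qu$, then $A=A(\gk,q)$ satisfies
\textup{(M2)}.
\end{prop}
\begin{proof}
The formula
\[
\caln(x\wedge y,z\wedge w)=\lan xz,yw\ran-\lan xw,yz\ran
\]
defines a symmetric bilinear form on $\Lambda^2A$, and
$\caln(x\wedge y,x\wedge y)=\lan x^2,y^2\ran-\lan xy,xy\ran$. So it is enough
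to show that $\caln$ is positive semidefinite. The grading of $A$ induces a
grading of $\Lambda^2A$, whose components are pairwise orthogonal for $\caln$.
We treat them one at a time.

Of the $21$ two-element subsets of $R$, nine lie on lines, four are
$\{\ga_i,\gb_j\}$ with $i,j\le2$, and the remaining eight have sums congruent
modulo $2L$ to a sum of three distinct elements of $S$. Accordingly there are
four cases.
\medskip

\noindent
\underline{Case 1}. The degree is $0$.
\smallskip

\noindent
The component is $\Lambda^2J$. For symmetric matrices $x,y,z,w$,
\[
\lan x\circ z,y\circ w\ran=\tfrac12\tr(xzyw)+\tfrac12\tr(xzwy),
\]
where juxtaposition is the matrix product. Since $\tr(xzyw)=\tr(xwyz)$, we get
\[
\caln(x\wedge y,z\wedge w)=\tfrac12\tr\big(yx[z,w]\big)
=\tfrac14\tr\big([x,y]^t[z,w]\big).
\]
This is positive semidefinite.
\medskip

\noindent
\underline{Case 2}. The degree is $r+2L$, with $r\in R$.
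\smallskip

\noindent
For each line $\ell=\{r,s,t\}$ through $r$ fix an order of $s,t$, and put
$\xi_\ell=v_s\wedge v_t$ and $d_\ell=p_s-p_t$. A typical element of the
component is
\[
\xi=x\wedge v_r+\sum_{\ell\ni r}\gl_\ell\xi_\ell,\qquad x\in J,\ \gl_\ell\in\rr.
\]
Let $x'$ be the component of $x$ in $J_{1/2}(p_r)$. Conjugation by $I-2p_r$
interchanges $p_s$ and $p_t$, so $d_\ell\in J_{1/2}(p_r)$. Also
$\lan d_\ell,d_\ell\ran=\frac32$. From Definition \ref{def A},
\begin{align*}
\caln(x\wedge v_r,x\wedge v_r)&=\lan x,p_r\circ x\ran-\lan x,p_r\ran^2
=\tfrac12\lan x',x'\ran,\\
\caln(x\wedge v_r,\xi_\ell)&=\gk_\ell\big(\lan x,p_s\ran-\lan x,p_t\ran\big)
=\gk_\ell\lan x',d_\ell\ran,\\
\caln(\xi_\ell,\xi_\ell)&=\tfrac14-\gk_\ell^2 .
\end{align*}
Suppose two lines $\ell\ne m$ pass through $r$. By symmetry $r=\ga_3$, and the
other points of the two lines are $\ga_1,\ga_2$ and $\gb_3,\gc$. For
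$s\in\{\ga_1,\ga_2\}$ and $t\in\{\gb_3,\gc\}$ we have $v_sv_t=0$ and
$\lan p_s,p_t\ran=\frac1{16}$. Hence $\caln(\xi_\ell,\xi_m)=0$ and
$\lan d_\ell,d_m\ran=0$.

Put $z=x'+2\sum_\ell\gl_\ell\gk_\ell d_\ell$. Completing the square gives
\[
\caln(\xi,\xi)=\tfrac12\lan z,z\ran
+\sum_{\ell\ni r}\gl_\ell^2\big(\tfrac14-4\gk_\ell^2\big)\ge0 .
\]

\noindent
\underline{Case 3}. The degree is $\ga_i+\gb_j+2L$, with $i,j\le2$.
\smallskip

\noindent
The component is spanned by $\xi=v_{\ga_i}\wedge v_{\gb_j}$, and
$\caln(\xi,\xi)=\lan p_{\ga_i},p_{\gb_j}\ran\ge0$.
\medskip

\noindent
\underline{Case 4}. The degree is a sum of three distinct elements of $S$.
\smallskip

\noindent
By symmetry it is $\ga_2+\gb_1+\gb_2+2L$. The component has basis
$v_{\ga_1}\wedge v_\gc$, $v_{\ga_2}\wedge v_{\gb_3}$. The value of $\caln$ on
these two vectors is
\[
\lan v_{\ga_1}v_{\ga_2},v_\gc v_{\gb_3}\ran
-\lan v_{\ga_1}v_{\gb_3},v_\gc v_{\ga_2}\ran=\tfrac\gk4 .
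\]
So the Gram matrix is
$\frac1{16}\left(\begin{smallmatrix}1&4\gk\\4\gk&1\end{smallmatrix}\right)$,
which is positive semidefinite.
\end{proof}

\subsection{The proofs of Theorems A and E}

\begin{proof}[Proof of Theorem A]
Let $M(\gk)$ be the subalgebra of $A(\gk,\qu\gc\gc^t)$ generated by the four
axes $a_r^+$, $r\in S$. By Propositions \ref{prop axes} and \ref{prop norton}
it is a Majorana algebra. By Lemma \ref{lem generate} it is simple and (1)
holds.

Set $a=a_{\ga_1}^+$, $b=a_{\ga_2}^+$ and $c=a_{\ga_3}^-$. For
$\{r,s,t\}=\ell_1$, equation \eqref{eq prps} reads
$p_r\circ p_s=\qu(p_r+p_s-p_t)$. Hence
\[
ab=\tfrac1{16}\big(p_{\ga_1}+p_{\ga_2}-p_{\ga_3}+v_{\ga_1}+v_{\ga_2}+v_{\ga_3}\big)
=\tfrac18(a+b-c),
\]
and in the same way $ac=\frac18(a+c-b)$ and $bc=\frac18(b+c-a)$. So $a,b$ is a
$2A$ pair with third idempotent $c$. Now
\[
cv_{\gb_3}=\tfrac18v_{\gb_3}-\tfrac\gk2v_\gc,\qquad
cv_\gc=\tfrac18v_\gc-\tfrac\gk2v_{\gb_3}.
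\]
If $\gk\ne0$, then $v_{\gb_3}\mp v_\gc$ is an eigenvector of $\ad_c$ with
eigenvalue $\frac18\pm\frac\gk2$. If $\gk=0$, then $v_{\gb_3}$ is an
eigenvector with eigenvalue $\frac18$. This proves (2). For $\gk<\qu$ the
eigenvalue $\frac18+\frac\gk2$ lies in $[\frac18,\qu)$, so $c$ violates (M4).
\end{proof}

\begin{remark}
The eight axes $a_r^\pm$, $r\in S$, form a closed set. Let $G$ be the central
product of two dihedral groups of order $8$, with central involution $z$ and
generating involutions $t_r$, $r\in S$, such that $[t_r,t_s]=z^{r\cdot s}$.
Let $t_r$ act on $M(\gk)$ as $\theta_r$. Then $t_r\mapsto a_r^+$,
$t_rz\mapsto a_r^-$ is a $G$-equivariant bijection onto the eight axes. Thus
$M(\gk)$ affords a Majorana representation of $G$, with $z$ acting trivially.
\end{remark}

\begin{proof}[Proof of Theorem E]
Take $A=A(1,\frac1{16}I)$. By Proposition \ref{prop axes} and Lemma
\ref{lem generate} it is a simple Euclidean algebra of Monster type. An
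identity element of $A$ would have degree $0$, so it would equal $I$. But
$Iv_\gc=\tr(q)v_\gc=\qu v_\gc$. Hence $A$ has no identity element.

Suppose $f$ is a linear functional with $f(xy)=(x,y)$ for all $x,y$. Write
$f(x)=(e,x)$. Then $(ex,y)=(x,y)$ for all $x,y$, so $e$ is an identity
element, a contradiction.
\end{proof}

In this algebra $A_1(I)$ is a proper subspace containing the generators. So
(M2) fails, by Lemma \ref{lem norton}(2).

\section{The third idempotent of a $2A$ pair}\label{sect third}

This section contains the proof of Theorem B. Here $A$ is a Majorana algebra,
of any dimension, and $a,b$ is a $2A$ pair in $A$ with third idempotent $c$.

\begin{notation}
Let $N$ be the span of $a,b,c$. By \eqref{eq 2A}, $u=\frac45(a+b+c)$ is the
identity element of $N$. Hence
\[
d=u-c=\tfrac45(a+b)-\tfrac15c
\]
is an idempotent with $cd=0$. Also $b-c\in A_{1/4}(a)$ and
$b+c-\qu a\in A_0(a)$. Thus $\gt(a)$ fixes $N$ pointwise and $b^{\gs(a)}=c$.
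The same holds with $a$ and $b$ interchanged. In particular $\gt(a)$ and
$\gt(b)$ commute. We write
\[
A=A^{++}\oplus A^{+-}\oplus A^{-+}\oplus A^{--}
\]
for the decomposition into their common eigenspaces, the first sign referring
to $\gt(a)$. It is orthogonal, it is a grading of $A$, and $A^{--}=W$. As
$N\subseteq A^{++}$, each summand is invariant under multiplication by $N$.
\end{notation}

\begin{lemma}\label{lem c}
\leavevmode
\begin{enumerate}
\item $\ad_c$ acts on $A^{+-}\oplus A^{-+}$ as the scalar $\frac1{32}$.
\item $a$, $b$ and $c$ are axes of the algebra $A^{++}$, with no eigenvalue
$\frac1{32}$ there.
\item On $W$ we have $\ad_d=\frac15(\qu-\ad_c)$.
\item $\qu$ is not an eigenvalue of $\ad_u$ on $A^{++}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1\&2):\quad The automorphism $\gs(a)$ of $A_+(a)=A^{++}\oplus A^{+-}$ is a
polynomial in $\ad_a$, so it preserves both summands. It takes $b$ to $c$, so
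it conjugates $\ad_b$ to $\ad_c$. Now $\ad_b$ is $\frac1{32}$ on $A^{+-}$, and
$b$ is an axis of $A^{++}$ with no eigenvalue $\frac1{32}$ there. Hence the
same is true of $c$. For $A^{-+}$, interchange $a$ and $b$.
\medskip

\noindent
(3):\quad Both $\ad_a$ and $\ad_b$ are $\frac1{32}$ on $W$.
\medskip

\noindent
(4):\quad On $A^{++}$ we have
$\gs(a)\gs(b)\gs(a)=\gs(c)=\gs(b)\gs(a)\gs(b)$. So $S_3$ acts on $A^{++}$,
with its transpositions acting as these three maps. Their sum $\Sigma$
satisfies $\Sigma^3=9\Sigma$, as it does in the group algebra of $S_3$.

On $N$ the operator $\ad_u$ is the identity. On $A^{++}\cap N^\perp$ we have
$\ad_x=\frac18(1-\gs(x))$ for $x\in\{a,b,c\}$, and hence
$\ad_u=\frac1{10}(3-\Sigma)$. So the eigenvalues of $\ad_u$ on $A^{++}$ lie in
$\{1,0,\frac3{10},\frac35\}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (1) follows from Lemma \ref{lem c}(1\&2). By Lemma \ref{lem norton}(1),
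$(cw,w)\ge0$ and $(dw,w)\ge0$. With Lemma \ref{lem c}(3) this gives (2).

We turn to (3). If (M8) holds for the pair, then $W$ lies in $A_+(c)$ and is
orthogonal to $c$. So $W\subseteq A_0(c)\oplus A_{1/4}(c)$, as required.

Conversely, assume that $c(cw)=\qu cw$ for all $w\in W$. Then
$W=W_0\oplus W_{1/4}$, where subscripts now denote eigenspaces of $\ad_c$. By
Lemma \ref{lem c}, $c$ satisfies (M3)--(M5) and
$A_{1/32}(c)=A^{+-}\oplus A^{-+}$. Hence $\gt(c)=\gt(a)\gt(b)$, and (M6) holds.

It remains to show that the isometry $\gs(c)$ preserves the trilinear form on
$A^{++}\oplus W$. It does so on $A^{++}$, by Lemma \ref{lem c}(2). In view of
the grading, we need only prove that $(x,ww')=0$ whenever $x\in A^{++}$ and
$w,w'\in W$ are eigenvectors of $\ad_c$, an odd number of which have
eigenvalue $\qu$. There are three cases.
\medskip

\noindent
\underline{Case 1}. $x\in A^{++}_{1/4}$ and $w,w'\in W_0$.
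\smallskip

\noindent
By Lemma \ref{lem norton}(2), $ww'\in A_0(c)$, which is orthogonal to $x$.
\medskip

\noindent
\underline{Case 2}. $x\in\rr c\oplus A^{++}_0$, $w\in W_0$ and $w'\in W_{1/4}$.
\smallskip

\noindent
By Lemma \ref{lem norton}(2), $xw\in A_0(c)$. So $(x,ww')=(xw,w')=0$.
\medskip

\noindent
\underline{Case 3}. $x\in A^{++}_{1/4}$ and $w,w'\in W_{1/4}$.
\smallskip

\noindent
By Lemma \ref{lem c}(3), $w,w'\in A_0(d)$. By Lemma \ref{lem norton}(2),
$y=ww'$ lies in $A_0(d)\cap A^{++}$. Let $y'$ be its component in
$A^{++}_{1/4}$. Since $cd=0$, the operators $\ad_c$ and $\ad_d$ commute on
$A^{++}$, by Lemmas \ref{lem c}(2) and \ref{lem axis}(3). Hence $dy'=0$ and
$uy'=cy'=\qu y'$. Lemma \ref{lem c}(4) now gives $y'=0$, so $(x,y)=0$.
\end{proof}

\section{The case where the Miyamoto map is injective}\label{sect injective}

The algebra $M(0)$ can be obtained from $M(\qu)$ by discarding the
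$v_\gc$-component of every product. To prove Theorem C we apply the same
operation to the Griess algebra. Subspaces like the one in the next lemma were
studied in \cite{KMS} under the name of quasi-ideals.

\begin{lemma}\label{lem compress}
Let $B$ be a finite dimensional Euclidean algebra, let $X$ be a set of axes of
$B$, and let $Q\supseteq X$ be a subspace with $aQ\subseteq Q$ for all
$a\in X$. Let $\pi$ be the orthogonal projection onto $Q$, and set
$x\ast y=\pi(xy)$. Then $(Q,\ast)$ is a Euclidean algebra, and each $a\in X$ is
an axis of it whose Miyamoto involution is the restriction of $\gt(a)$.
\end{lemma}
\begin{proof}
The trilinear form of $(Q,\ast)$ is the restriction of that of $B$, so (M1)
holds. For $a\in X$ and $x\in Q$ we have $a\ast x=ax$, which gives
(M3)--(M5). The maps $\gt(a)$ and $\gs(a)$ are polynomials in $\ad_a$. So they
restrict to isometries of $Q$ and of $Q\cap B_+(a)$ respectively, and these
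preserve the trilinear form.
\end{proof}

Now let $B$ be the Griess algebra, of dimension $196884$, a Euclidean algebra
on which the Monster $\mathbb M$ acts. We use the following facts. For
(G1)--(G3) see \cite{Co}, \cite[Chapter 8]{Iv} and \cite{IPSS}. For (G4) see
\cite{No,CI}.
\begin{itemize}
\item[(G1)] There is an $\mathbb M$-equivariant map $t\mapsto a_t$ from the
class $2A$ to the axes of $B$, with $\gt(a_t)=t$.
\item[(G2)] If $t$, $t'$ and $tt'$ lie in $2A$, then $a_t,a_{t'}$ is a $2A$
pair with third idempotent $a_{tt'}$.
\item[(G3)] If $t,t'\in2A$ and $tt'\in3A$, then
$(a_t,a_{t'})=\frac{13}{256}$ and
\[
a_ta_{t'}=\tfrac1{32}(2a_t+2a_{t'}+a_{tt't})-\tfrac{135}{2048}u_H,
\]
where the vector $u_H$ depends only on the subgroup $H=\lan tt'\ran$, and does
so equivariantly.
\item[(G4)] $\mathbb M$ has a subgroup isomorphic to the alternating group of
degree $12$, in which elements of cycle type $2^2$ lie in $2A$ and elements of
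cycle types $3$ and $3^2$ lie in $3A$.
\end{itemize}

\begin{proof}[Proof of Theorem C]
Let $s_1,s_2,s_3$ be the transpositions of $\{1,2,3\}$, and let
$s'_1,s'_2,s'_3$ be those of $\{4,5,6\}$. Using (G4), let $a_i$, $b_j$ and
$c_{ij}$ be the axes of the involutions $s_i(78)$, $s'_j(78)$ and $s_is'_j$
respectively. Let $X$ consist of the six axes $a_i$, $b_j$. Their Miyamoto
involutions permute $X$ as six distinct transpositions. By (G2), $a_i,b_j$ is a
$2A$ pair with third idempotent $c_{ij}$.

Set $Z=\bigcap_{a\in X}B_{1/32}(a)$ and $Q=Z^\perp$. For $a\in X$, the
operator $\ad_a$ preserves $Z$, and hence $Q$. A vector fixed by some
$\gt(a)$, $a\in X$, lies in $Q$. So $Q$ contains $X$ and all the $c_{ij}$. Let
$A$ be the subalgebra generated by $X$ in the algebra $(Q,\ast)$ of Lemma
\ref{lem compress}. Then $A$ is a Euclidean algebra of Monster type, $X$ is
closed, and $\gt$ is injective on $X$. Moreover $a_i,b_j$ is still a $2A$ pair
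in $A$, with third idempotent $c_{ij}$.

Put $w=c_{22}+c_{33}-c_{23}-c_{32}\in A$. By (G3),
$(w,c_{22})=1-\frac{13}{256}$, so $w\ne0$. Let $\rho=s_1s_2$ and
$\rho'=s'_1s'_2$, and set $H=\lan\rho\rho'\ran$ and
$H'=\lan\rho\rho'^{-1}\ran$. In $B$ we have, again by (G3),
\begin{align*}
c_{11}(c_{22}+c_{33})&=\tfrac18c_{11}+\tfrac3{32}(c_{22}+c_{33})-\tfrac{135}{1024}u_H,\\
c_{11}(c_{23}+c_{32})&=\tfrac18c_{11}+\tfrac3{32}(c_{23}+c_{32})-\tfrac{135}{1024}u_{H'} .
\end{align*}
Each $\gt(a)$, $a\in X$, inverts one of $\rho,\rho'$ and centralizes the
other, so it interchanges $H$ and $H'$. Therefore $u_H-u_{H'}\in Z$.
Subtracting the two equations and projecting onto $Q$, we get
\[
c_{11}\ast w=\tfrac3{32}w .
\]
Hence $c_{11}$ is not an axis of $A$.
\end{proof}

\end{document}
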